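\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\ci}{c_{\infty}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\Nb}{\overline{N}}

\title{Cops and an Infinitely Fast Robber:\\ Duality and Approximation in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ci(G)$ be the number of cops needed to catch a robber who may run along any cop-free path of $G$ in a single turn. Good characterizations and approximation algorithms for $\ci$ have been known only for special classes, such as interval graphs and planar graphs. We treat arbitrary connected $n$-vertex graphs.

We define a width parameter $\tr(G)$, which involves only a tree decomposition and a single move of the cops, and prove that $\tr(G)\le \ci(G)\le 2\tr(G)$. Both bounds are tight. This is an analogue of the theorem of Seymour and Thomas for cops who have to walk. It shows that, up to a factor of two, the cops always have a winning strategy with a polynomial-size certificate.

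We give a polynomial-time algorithm that finds a winning strategy for $O(\ci(G)^3\log n)$ cops in every graph. We also show that the exponent $3$ cannot be replaced by $1$: unless NP has quasi-polynomial-time algorithms, $\ci$ cannot be approximated within a factor $2^{\log^{1-\varepsilon}n}$ for any $\varepsilon>0$. On every class that excludes a fixed topological minor, a $2$-approximation is computable in time $f(\ci(G))\,n^{O(1)}$.
\end{abstract}

\section{Introduction}

In the game of \emph{Cops and Robber}, a team of cops chooses vertices of a graph $G$, and then a robber chooses a vertex. The two sides see each other and take turns, the cops going first. In a turn, each member of the moving side either crosses one edge or stays put. Several cops may share a vertex. The cops win when one of them reaches the robber's vertex, and the robber wins if this never happens.

The game goes back to Nowakowski and Winkler~\cite{NW} and to Quilliot~\cite{Qu}. Its best-known problem is Meyniel's conjecture that $O(\sqrt n)$ cops suffice in every connected $n$-vertex graph, and the bound $O(n^{3/4}\log n)$ was obtained very recently~\cite{Erde}. The number of cops needed in a \emph{given} graph is hard to understand: Kinnersley~\cite{Kin} proved that computing it is EXPTIME-complete. The situation is much better in the Helicopter Cops and Robber game, where the cops fly and the robber is arbitrarily fast. Seymour and Thomas~\cite{ST} showed that there the number of cops needed is the treewidth plus one, so an optimal strategy can be written down as a tree decomposition.

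This paper is about a game that lies between these two, introduced by Fomin, Golovach and Kratochv\'{\i}l~\cite{FGK}. The cops walk as in the original game, while the robber may, in one turn, follow any path that contains no cop. The least number of cops who can win is the \emph{cop number} $\ci(G)$. Computing it is NP-hard, by a reduction from domination that also gives logarithmic hardness of approximation~\cite{FGK,FGKNS}.

Mehrabian~\cite{Meh} proposed this game as a bridge between the original game and the helicopter game, and began the study of its approximability. He proved that
\[
\frac{tw(G)+1}{\Delta(G)+1}\le \ci(G)\le tw(G)+1,
\]
where $tw$ is the treewidth and $\Delta$ is the maximum degree. He also gave a $3$-approximation for interval graphs, and showed that $\ci=\Theta(tw)$ on planar and apex-minor-free graphs, which yields a constant-factor approximation for them (see also~\cite{AM}). He asked whether the last result extends to every excluded minor, and whether the cops' strategies have short descriptions, as they do in the helicopter game. Since then, the graphs with $\ci=1$ have been characterized~\cite{Meh2}, a polynomial-time exact algorithm for interval graphs has been found~\cite{DGK}, and sharp estimates have been proved for grids~\cite{KT}. For general graphs the displayed bounds can be a factor $n$ apart. We know of no earlier characterization of $\ci$ up to a constant factor, and of no polynomial-time algorithm whose guarantee is polynomial in $\ci(G)$ and $\log n$. We provide both.

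In Section~\ref{sec:width} we define the \emph{trap-width} $\tr(G)$ and prove that every graph satisfies
\[
\tr(G)\le \ci(G)\le 2\tr(G),
\]
with both bounds tight. Deciding whether $\tr(G)\le k$ is in NP. Thus Mehrabian's question about short descriptions has a positive answer if the number of cops may be doubled; we do not address the exact version. In Section~\ref{sec:minor} we deduce a fixed-parameter $2$-approximation for graphs that exclude any fixed topological minor. In Section~\ref{sec:algorithm} we give a polynomial-time algorithm that finds, in any graph, a winning strategy for
\[
O\bigl(\ci(G)^3\log n\bigr)
\]
cops. In Section~\ref{sec:hardness} we show that $\ci$ is as hard to approximate as Min-Rep. This raises the known hardness factor from logarithmic to $2^{\log^{1-\varepsilon}n}$, under the assumption that NP has no quasi-polynomial-time algorithms. Section~\ref{sec:open} lists some open problems.

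\subsection{Preliminaries and notation}

Throughout, $G$ is a finite, simple, connected graph with $n\ge2$ vertices. For $A\subseteq V(G)$, the set $\Nb(A)$ consists of $A$ and all its neighbours, and $\partial A=\Nb(A)\setminus A$. We write $\Nb(v)$ for $\Nb(\{v\})$, and we identify a component with its vertex set.

A \emph{placement} of $k$ cops is a list of $k$ vertices, possibly with repetitions. A set $X$ is \emph{reachable} from a placement if the cops can make one move after which $X$ is the set of occupied vertices. Since the cops may stay put, the set they currently occupy is reachable. Since $G$ is connected, some cops can walk to any chosen vertices while the others stand still.

A \emph{separation} of a graph is a pair $(A,A')$ of vertex sets that cover the graph, with no edge between $A\setminus A'$ and $A'\setminus A$. Its \emph{order} is $|A\cap A'|$.

A \emph{tree decomposition} of $G$ is a tree $T$ with \emph{bags} $B_t\subseteq V(G)$, $t\in V(T)$, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{adhesion} is the maximum of $|B_t\cap B_u|$ over the edges $tu$ of $T$. A bag contained in a neighbouring bag can be absorbed into it without increasing the adhesion, so we may always assume that there are at most $n$ bags.

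\section{Cop Number and Trap-width}
\label{sec:width}

A graph of large treewidth can have cop number one, so the size of a bag is the wrong measure for this game. In this section we measure a bag by the number of cops needed to cut the robber off from most of it in one move.

\begin{definition}[safe, $k$-trappable, trap-width]
Let $B\subseteq V(G)$ and $k\ge1$. A component of $G-X$ is \emph{large} if it contains more than $k$ vertices of $B$. A vertex $r$ is \emph{safe} against a placement if, for every reachable set $X$, the vertex $r$ lies in a large component of $G-X$; in particular $r\notin X$. The set $B$ is \emph{$k$-trappable} if there is a placement of $k$ cops against which no vertex is safe. The \emph{trap-width} $\tr(G)$ is the least $k\ge 1$ such that $G$ has a tree decomposition of adhesion at most $k$ whose bags are all $k$-trappable.
\end{definition}

For example, a set of at most $2k$ vertices is $k$-trappable, since the cops can stand on half of it. Every set is $k$-trappable if $G$ has a dominating set of size $k$.

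Call $B$ \emph{$k$-unbreakable} if $G-X$ has at most one large component whenever $|X|\le k$. The next lemma plays the role that $k$-wide subgraphs play for interval graphs in~\cite{Meh}.

\begin{lemma}
\label{lem:robber}
If some set $B$ is $k$-unbreakable and is not $k$-trappable, then $\ci(G)>k$.
\end{lemma}

\begin{proof}
Every placement of $k$ cops has a safe vertex. The robber starts at one, and ends each of her turns at one. Suppose that she is at a safe vertex $r$ and the cops move to a set $X$. Then $r$ lies in a large component of $G-X$, so she has not been caught. Let $r'$ be safe against the new placement. As $X$ is reachable from that placement, $r'$ also lies in a large component of $G-X$. There is only one such component, so she can run from $r$ to $r'$.
\end{proof}

We use the following part of a theorem of Carmesin, Diestel, Hamann and Hundertmark on $k$-lean tree decompositions.

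\begin{theorem}[{\cite[Theorem 2.3]{CDHH}}]
\label{thm:lean}
For every $k$, every graph $G$ has a tree decomposition of adhesion at most $k$ with the following property. If $Z$ and $Z'$ are subsets of the same bag and $|Z|=|Z'|\le k+1$, then $G$ contains $|Z|$ disjoint paths from $Z$ to $Z'$.
\end{theorem}

Each bag of such a decomposition is $k$-unbreakable. Indeed, two large components of $G-X$ would be joined by $k+1$ disjoint paths, all of which meet $X$.

\begin{lemma}
\label{lem:cops}
If $\tr(G)=k$, then $2k$ cops can catch the robber within $O(n\cdot\mathrm{diam}(G))$ rounds.
\end{lemma}

\begin{proof}
Take a tree decomposition witnessing $\tr(G)=k$, with at most $n$ bags, and choose a root. For a node $t$, let $A_t$ be the intersection of $B_t$ with the bag of its parent, with $A_t=\emptyset$ at the root. Let $R_t$ be the union of the bags in the subtree rooted at $t$, with $A_t$ removed. Then $\partial R_t\subseteq A_t$, and $R_t\setminus B_t$ is the union of the sets $R_u$ over the children $u$ of $t$.

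The cops play in phases. At the start of the phase for $t$, the set $A_t$ is occupied and the robber is in $R_t$. This holds for the root at the start of the game. Split the cops into two teams of $k$, the first of which occupies $A_t$.

The second team walks to a placement that has no safe vertex for $B_t$. When it has arrived and the robber has moved, it makes one more move, to a set $X$. This move either catches her or leaves her in a component $K$ of $G-X$ with $|K\cap B_t|\le k$.

The second team now stays on $X$, and the cops on $K\cap A_t$ stay too. This confines the robber to $K\cap R_t$. The rest of the first team walks to the remaining vertices of $K\cap B_t$. If she is still free, she is now in $K\cap R_u$ for a child $u$ of $t$.

Every vertex of $\partial(K\cap R_u)$ lies in $X\cap R_u$ or in $A_u\cap(X\cup K)$, and all these vertices are occupied. Keep one cop on each of them. Since $|X\cap R_u|+|A_u|\le 2k$, there are enough other cops to fill the rest of $A_u$. The phase for $u$ can now begin.

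Each phase lasts $O(\mathrm{diam}(G))$ rounds. There are at most $n$ phases, and in the phase for a leaf the robber is caught.
\end{proof}

\begin{theorem}
\label{thm:duality}
Every graph $G$ satisfies
\[
\tr(G)\le \ci(G)\le 2\tr(G).
\]
For every $k\ge2$, each of the two bounds is attained by a graph of trap-width~$k$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:cops}. For the lower bound, apply Theorem~\ref{thm:lean} with $k=\ci(G)$. Every bag is $k$-unbreakable, so by Lemma~\ref{lem:robber} every bag is $k$-trappable. Hence $\tr(G)\le k$.

To see that the lower bound is tight, let $G$ be the Cartesian product of $K_k$ and $K_m$, where $m>2k$. It has a dominating set of size $k$, so $\ci(G)\le k$. Let $j<k$. As $G$ is $k$-connected, a tree decomposition of adhesion at most $j$ has $V(G)$ as a bag. A placement of $j$ cops leaves a row and a column empty, and their common vertex is safe. Thus $V(G)$ is not $j$-trappable, and $\tr(G)=\ci(G)=k$.

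For the upper bound we use a graph from~\cite[Section 4]{Meh}. Take $2k$ branch vertices, and join each pair of them by $2k$ internally disjoint paths of length three. A cop is on or next to at most one branch vertex. So against $2k-1$ cops the robber can always run to a branch vertex that has no cop on or next to it, and $\ci(G)\ge 2k$. Now take one bag for the branch vertices and one bag for each path. This decomposition has adhesion two and bags of size at most $2k$, so $\tr(G)\le k$.
\end{proof}

\begin{corollary}
\label{cor:np}
Deciding whether $\tr(G)\le k$ is in NP. Hence $\ci(G)$ can be approximated within a factor of two in polynomial time with an NP oracle. Moreover, $2\ci(G)$ cops have a strategy of polynomial description length that wins within $O(n^2)$ rounds.
\end{corollary}

\begin{proof}
A certificate consists of the tree decomposition, a placement for each bag, and a move for each pair formed by a bag and a vertex. It can be checked in polynomial time, and it determines the strategy of Lemma~\ref{lem:cops}.
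\end{proof}

\section{Graphs with an Excluded Minor}
\label{sec:minor}

The relation $\ci=\Theta(tw)$ does not extend to all excluded minors. A large grid together with a vertex adjacent to everything has no $K_6$ minor, and has cop number one. In this section we show that trap-width can take the place of treewidth here, at the price of a running time that depends on the cop number.

We need two known algorithms. \emph{Separator logic} is first-order logic on graphs, extended by predicates saying that $y$ and $z$ are joined by a path that avoids $x_1,\dots,x_k$.

\begin{theorem}[\cite{CKL}]
\label{thm:unbreakable}
Given $G$ and $k$, one can compute in time $2^{O(k\log k)}n^{O(1)}$ a tree decomposition of adhesion at most $k$ such that, for every bag $B$ and every separation $(A,A')$ of order at most $k$, either $|A\cap B|\le k$ or $|A'\cap B|\le k$.
\end{theorem}

\begin{theorem}[\cite{PSSTV}]
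\label{thm:logic}
Let $H$ be a fixed graph. Whether a sentence $\varphi$ of separator logic holds in an $n$-vertex graph with no topological minor $H$ can be decided in time $g(H,\varphi)\,n^{O(1)}$, for some function $g$.
\end{theorem}

\begin{corollary}
Let $H$ be a fixed graph. For graphs $G$ with no topological minor $H$, and in particular for $H$-minor-free graphs, a $2$-approximation of $\ci(G)$ can be computed in time $f(H,\ci(G))\,n^{O(1)}$, for some function $f$.
\end{corollary}

\begin{proof}
For $k=1,2,\dots$, compute the decomposition of Theorem~\ref{thm:unbreakable}. Its bags are $k$-unbreakable. A bag $B$ is $k$-trappable if and only if there are $c_1,\dots,c_k$ such that for every $r$ there are $x_1\in\Nb(c_1),\dots,x_k\in\Nb(c_k)$ with the following property: $r$ is not joined to $k+1$ distinct vertices of $B$ by paths avoiding $x_1,\dots,x_k$.

This is a sentence of separator logic in which $B$ is a marked set. We can encode the marking by attaching two new leaves to each vertex of $B$ and one to every other vertex, which creates no subdivision of a complete graph on three or more vertices. So Theorem~\ref{thm:logic} lets us test each bag. If some bag fails the test, then $\ci(G)>k$ by Lemma~\ref{lem:robber}. The first $k$ for which all bags pass therefore satisfies $k\le\ci(G)\le 2k$.
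\end{proof}

\section{An Approximation Algorithm for All Graphs}
\label{sec:algorithm}

In this section we find a strategy for $O(\ci(G)^3\log n)$ cops in polynomial time. We cannot afford either to compute the decomposition of Theorem~\ref{thm:lean} or to search for the best placement, so we do both jobs approximately and at the same time. We try to build a trap for the current bag by iterative reweighting, in the manner of Clarkson~\cite{Cla} and of Br\"onnimann and Goodrich~\cite{BG}. Every failed attempt produces a vertex that is well connected to the bag. After enough failures, these vertices either give the robber a winning strategy or reveal a small separation along which the bag can be shrunk. The shrinking step is a variant of the improvement argument for lean decompositions~\cite{BD,CKL}.

For the rest of this section, $k$ is an integer with $1\le k\le n$, and
\[
p=16k,\qquad \Lambda=192\,pk .
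\]
We begin with the robber's certificate.

\begin{definition}[fan, break, linked]
A \emph{fan} is a list of $p$ paths with a common first vertex, the \emph{root}, and with distinct last vertices, the \emph{tips}. The paths may overlap, and one of them may be trivial. A placement \emph{breaks} a fan if some reachable set meets more than $2k$ of its paths. Two fans are \emph{linked} if $G$ has $5k+1$ disjoint paths between their sets of tips.
\end{definition}

\begin{lemma}
\label{lem:fans}
If $G$ has a family of pairwise linked fans such that no placement of $k$ cops breaks all of them, then $\ci(G)>k$.
\end{lemma}

\begin{proof}
The robber always stands at the root of a fan $F$ of the family that the current placement does not break. Suppose that the cops move to $X$. Then $X$ meets at most $2k<p$ paths of $F$, so she is not caught. Let $F'$ be a fan that the new placement does not break. Then $X$ also meets at most $2k$ paths of $F'$.

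If $F'=F$, she stays where she is. Otherwise consider $5k+1$ disjoint paths from the tips of $F$ to the tips of $F'$. At most $k$ of them meet $X$. At most $2k$ start at a tip whose path in $F$ meets $X$, and at most $2k$ end at a tip whose path in $F'$ meets $X$. A remaining path gives her a cop-free route to the root of $F'$.
\end{proof}

\begin{definition}[region, bag, piece, item]
A \emph{region} is a nonempty set $R$ such that $G[R]$ is connected and $|\partial R|\le 10k$. Given a region $R$, we write $W=\partial R$ and $H=G[R\cup W]$. A \emph{bag for $R$} is a set $B$ with $W\subsetneq B\subseteq R\cup W$ such that every component of $G[R\setminus B]$ is a region. These components are the \emph{pieces}. An \emph{item} is a piece or a single vertex of $B$.
\end{definition}

The set $R\cup W$ is always a bag for $R$. The items partition $V(H)$, and $\partial P\subseteq B$ for each piece $P$.

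\begin{lemma}
\label{lem:shrink}
Given a bag $B$ for $R$ and two fans that have their tips in $B$ and are not linked, one can find a smaller bag for $R$ in polynomial time.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be the two sets of tips. By Menger's theorem we can find a separation $(A,A')$ of $H$ of order at most $5k$, with $Z\subseteq A$ and $Z'\subseteq A'$. Since $|W|\le10k$, we may assume by symmetry that $|W\setminus A'|\le 5k$. Write $X=A\cap A'$.

Suppose that some piece $P$ has $|P\cap X|>|\partial P\setminus A'|$. Replace $(A,A')$ by $(A\setminus P,\;A'\cup P\cup\partial P)$. This is a separation of $H$ with separator $(X\setminus P)\cup(\partial P\setminus A')$, so its order is smaller. It still satisfies $Z\subseteq A$, $Z'\subseteq A'$ and $|W\setminus A'|\le5k$. After at most $5k$ such replacements, we have
\begin{equation}
\label{eq:pieces}
|P\cap X|\le|\partial P\setminus A'|\qquad\text{for every piece }P.
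\end{equation}

Let $B'=W\cup X\cup(B\cap A')$. At least $p-5k-5k=6k$ vertices of $Z$ lie outside $A'\cup W$, and none of them is in $B'$. At most $5k$ vertices of $B'$ are not in $B$. Hence $|B'|<|B|$. Also $B'\ne W$, because $Z'\subseteq B'$ and $p>10k$.

Finally, let $P'$ be a component of $G[R\setminus B']$. It avoids $X$, so it lies in $A\setminus A'$ or in $A'\setminus A$. In the first case, $\partial P'\subseteq X\cup(W\setminus A')$, which has at most $10k$ vertices. In the second case $P'$ avoids $B$, so it lies in an old piece $P$, and
\[
\partial P'\subseteq(P\cap X)\cup(\partial P\cap A').
\]
By~\eqref{eq:pieces}, $|\partial P'|\le|\partial P|\le 10k$. Thus $B'$ is a bag for $R$.
\end{proof}

Next we describe what the cops are looking for.

\begin{definition}[controlled, trap]
Let $S$ be a set of items. A vertex of $H$ is \emph{controlled} by $S$ if it lies in $W$, or in $\Nb(u)$ for a vertex $u\in S$, or in $\partial P$ for a piece $P\in S$. The set $S$ is a \emph{trap} if for every $r\in R$ there is a set $X$ of fewer than $p$ controlled vertices such that either $r\in X$, or the component of $H-X$ containing $r$ has fewer than $p$ vertices of $B$.
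\end{definition}

The following lemma is the main step.

\begin{lemma}
\label{lem:round}
Let $B$ be a bag for $R$, and let the items have positive rational weights $w(i)$ with sum $\omega$. In polynomial time one can find one of the following.
\begin{itemize}
\item[(a)] A trap with at most $\Lambda\ln n+1$ items.
\item[(b)] A fan with its tips in $B$, and a number $c(i)\in\{0,\frac1p,\dots,1\}$ for each item $i$, with two properties. First,
\[
\sum_i w(i)c(i)\le\frac{\omega}{48k}.
\]
Second, suppose that a placement of $k$ cops breaks the fan, and let $i_1,\dots,i_h$ be the items containing those cops that stand in $H$, listed with repetitions. Then $c(i_1)+\dots+c(i_h)>1/16$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\in V(H)$, let $I(v)$ be the set of items that meet $\Nb(v)$. Call $v$ \emph{heavy} if $w(I(v))\ge\omega/\Lambda$, and \emph{light} otherwise. By averaging with the weights $w$, for any set of heavy vertices there is an item that belongs to $I(v)$ for at least a $1/\Lambda$ fraction of them. So the greedy algorithm finds a set $S$ of at most $\Lambda\ln n+1$ items that meets $I(v)$ for every heavy $v$.

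For each $r\in R$, consider the following network on $H$. The source is $r$. Controlled vertices have capacity one, while all other vertices and all edges have infinite capacity. Each vertex of $B$ has an arc of capacity one to a new sink. If the maximum flow is less than $p$, then the controlled vertices in a minimum cut form a set $X$ as in the definition of a trap. If this happens for every $r$, we have outcome~(a).

Otherwise, for some $r$ there is a fan in $H$ with root $r$ and tips in $B$, such that each controlled vertex lies on at most one of its paths. Using a minimum-cost flow, choose such a fan with the least total length. It has three properties.

\emph{(1) Every vertex of $B$ that lies on the fan is a tip.} Otherwise a path through that vertex could be stopped there.

\emph{(2) If $v$ lies on a path $Q$ of the fan and is not one of the last two vertices of $Q$, then every neighbour of $v$ in $B$ is a tip.} A neighbour $b\in B$ that is not a tip lies on no path, by~(1). We could then shorten $Q$ by stepping from $v$ to $b$ and stopping.

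\emph{(3) Every uncontrolled vertex of the fan is light.} If $v$ is heavy and uncontrolled, then the item of $S$ in $I(v)$ must be a piece $P$ that contains $v$. So it suffices to show that the fan avoids every piece $P\in S$. If $r\in P$, then all $p$ paths meet $\partial P$, which consists of at most $10k<p$ controlled vertices; this is impossible. If $r\notin P$, then a path $Q$ entering $P$ does so from a vertex $b\in\partial P$. This vertex is controlled, so it lies on no other path. It is a tip by~(1), so it is the last vertex of $Q$, a contradiction.

For a path $Q$ of the fan, let $J(Q)$ be the union of the sets $I(v)$ over the uncontrolled vertices $v$ of $Q$. We claim that
\begin{equation}
\label{eq:light}
w(J(Q))\le 4p\,\omega/\Lambda .
\end{equation}
By~(1), $Q$ has at most $p$ vertices in $B$. Each maximal subpath of $Q$ outside $B$ lies in one piece and is followed by a vertex of $B$, so $Q$ meets at most $p$ pieces. By~(3), the sets $I(v)$ for which $v$ is in $B$ or is the second last vertex of $Q$ contribute at most $(p+1)\omega/\Lambda$. For any other $v$, the set $I(v)$ consists of the piece containing $v$ and, by~(2), of tips. This accounts for at most $2p$ further items. Each of them belongs to $I(v)$ for a light $v$, and so has weight less than $\omega/\Lambda$. This proves~\eqref{eq:light}.

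Let $c(i)$ be the fraction of the $p$ paths $Q$ for which $i\in J(Q)$. By~\eqref{eq:light},
\[
\sum_i w(i)c(i)=\frac1p\sum_Q w(J(Q))\le\frac{4p\,\omega}{\Lambda}=\frac{\omega}{48k}.
\]

Now suppose that $k$ cops can move to a set $X$ that meets more than $2k$ paths. The controlled vertices of $X$ meet at most $k$ paths. So more than $k$ paths $Q$ contain an uncontrolled vertex $v\in X$. Such a vertex is not in $W$, so $\Nb(v)\subseteq V(H)$. The cop who moves to $v$ therefore starts in an item of $I(v)\subseteq J(Q)$. It follows that $p\,(c(i_1)+\dots+c(i_h))>k$, which gives outcome~(b).
\end{proof}

\begin{lemma}
\label{lem:region}
Given a region $R$, one can in polynomial time either certify that $\ci(G)>k$, or find a bag for $R$ together with a trap of at most $\Lambda\ln n+1$ items.
\end{lemma}

\begin{proof}
Start with $B=R\cup W$. Give every item weight one, and apply Lemma~\ref{lem:round} up to $t=\lceil 48k\ln n\rceil$ times. If outcome~(a) occurs, stop. After each outcome~(b), multiply every weight $w(i)$ by $1+c(i)$. The weights have polynomial bit length throughout.

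Suppose that all $t$ applications give fans. The final total weight is at most $n e^{t/(48k)}$. If one placement of $k$ cops broke all $t$ fans, then, as $1+c\ge2^c$ for $0\le c\le1$, the final weights of its items would satisfy
\[
2^{t/16}<w(i_1)\cdots w(i_h)\le\bigl(n e^{t/(48k)}\bigr)^k\le e^{t/24}.
\]
This is false, since $\ln 2>2/3$. So no placement of $k$ cops breaks them all.

Test each pair of fans by a flow computation. If all pairs are linked, then $\ci(G)>k$ by Lemma~\ref{lem:fans}. If some pair is not, use Lemma~\ref{lem:shrink} to find a smaller bag, and start again with unit weights on its items. The bag can shrink at most $n$ times.
\end{proof}

\begin{theorem}
\label{thm:algorithm}
There is a deterministic polynomial-time algorithm that, given $G$ and $k$, either certifies that $\ci(G)>k$ or outputs a winning strategy for $O(k^3\log n)$ cops.
\end{theorem}

\begin{proof}
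Apply Lemma~\ref{lem:region} to the region $V(G)$, and then recursively to each piece of the bag that it returns. The sets $B\setminus W$ produced by different calls are nonempty and disjoint, so there are at most $n$ calls. If any call certifies that $\ci(G)>k$, stop. Otherwise the bags and traps define the following strategy.

Suppose that the robber is in a region $R$ of the recursion and that $W$ is occupied; this is true at the start. Let $B$ and $S$ be the bag and the trap found for $R$. The cops on $W$ stay still. We send $p$ further cops to each vertex $u\in S$, and one further cop to each vertex of $\partial P$ for each piece $P\in S$. From this position the cops can, in one move, occupy any $p$ controlled vertices without vacating $W$.

Let $r$ be the robber's vertex at their next turn. They occupy the set $X$ that the trap provides for $r$. If she is not caught, she is confined to a component of $G-(X\cup W)$ that lies in $R$ and has fewer than $p$ vertices of $B$. While $X\cup W$ is held, $p$ reserve cops occupy those vertices. If she is still free, she is now confined to a subset of a single piece $P$. Another $10k$ reserve cops occupy $\partial P$, all other cops are released, and the strategy continues with $P$ in place of $R$.

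The regions get smaller, so she is eventually caught. The number of cops used is at most $p(\Lambda\ln n+1)+p+20k=O(k^3\log n)$.
\end{proof}

\begin{corollary}
A winning strategy for $O(\ci(G)^3\log n)$ cops can be found in polynomial time. In particular, $\ci(G)$ can be approximated in polynomial time within a factor $O(n^{2/3}\log^{1/3}n)$.
\end{corollary}

\begin{proof}
Run the algorithm for $k=1,2,\dots$. The first $k$ for which it outputs a strategy satisfies $k\le\ci(G)$. Use that strategy or the trivial strategy with $n$ cops, whichever needs fewer cops. The ratio is $O(\min\{k^2\log n,\,n/k\})$.
\end{proof}

\section{Hardness of Approximation}
\label{sec:hardness}

The previously known hardness comes from domination, and leaves room for an $O(\log n)$-approximation. In this section we show that the robber can also force the cops to solve a covering problem in which each requirement is met by a \emph{pair} of vertices.

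An instance of \emph{Pair Cover} consists of a set $U$ and nonempty lists $E_1,\dots,E_m$ of two-element subsets of $U$. A \emph{cover} is a subset of $U$ that contains a pair from each list. We write $\mathrm{opt}$ for the minimum size of a cover. The Min-Rep problem is a special case, with one list for each superedge. So Kortsarz's hardness theorem for Min-Rep gives the following.

\begin{theorem}[\cite{Kor}]
\label{thm:minrep}
Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$, no polynomial-time algorithm approximates $\mathrm{opt}$ within a factor $2^{\log^{1-\varepsilon}N}$ on instances of size $N$.
\end{theorem}

\begin{lemma}
\label{lem:reduction}
Given an instance of Pair Cover in which every list has length $q$, one can construct in polynomial time a graph $G$ of diameter at most three with
\[
\mathrm{opt}\le\ci(G)\le 2\,\mathrm{opt}+6q .
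\]
\end{lemma}

\begin{proof}
Let $L=|U|$. For each list $E_j=(e_0,\dots,e_{q-1})$, build $L$ disjoint \emph{ladders}. A ladder consists of \emph{layers} numbered $1,\dots,qL$. Each layer has two vertices, and consecutive layers are completely joined. If $e_{i\bmod q}=\{u,v\}$, then one vertex of layer $i$ is joined to $u$ and the other to $v$. In addition, every ladder vertex is joined to a new vertex of its own, its \emph{private neighbour}. Finally, $U$ and all the private neighbours are made into one clique $Q$. Every vertex is in $Q$ or adjacent to it, so the diameter is at most three.

For the upper bound, let $Y$ be a minimum cover. Place two cops on each vertex of $Y$, and $6q$ extra cops anywhere in $Q$. A robber in $Q$ is caught at once, so suppose that she starts in a ladder for $E_j$. Choose a pair of $E_j$ that lies in $Y$, and mark the layers whose number corresponds to this entry of the list. Every $q$-th layer is marked. If she is in a marked layer, she is caught at once.

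Otherwise she is in a run of fewer than $q$ unmarked layers, bordered by at most two marked layers. In one move, the four cops on the chosen pair occupy these marked layers, and $4q$ extra cops occupy all neighbours of the run in $Q$. She is now confined to fewer than $2q$ vertices, and the remaining $2q$ extra cops walk to them.

For the lower bound, consider a placement of $k<\mathrm{opt}\le L$ cops. The occupied vertices of $U$ do not form a cover, so some list $E_j$ has no fully occupied pair. Among the $L$ ladders for $E_j$, one has no cop on it and no cop on its private neighbours. Let $D$ be the set of vertices of this ladder whose neighbour in $U$ is unoccupied. Then $D$ meets every layer, so it induces a connected subgraph. No cop is on or next to $D$, and $D$ has at least $L>k$ private neighbours.

Consequently, for every reachable set $X$, the set $D$ lies in the component of $G-X$ that contains the clique $Q\setminus X$. The robber ends each turn in a set $D$ chosen in this way for the current placement. After the cops move to $X$, both her vertex and the set chosen for the new placement lie in that component. So she can keep doing this forever.
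\end{proof}

\begin{theorem}
Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$, no polynomial-time algorithm approximates $\ci(G)$ within a factor $2^{\log^{1-\varepsilon}n}$, even for graphs of diameter at most three.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1$. Take a Pair Cover instance of size $N$. By repeating entries, we may assume that all lists have the same length $q$. Apply Lemma~\ref{lem:reduction} to the disjoint union of $q$ copies of the instance, whose optimum is $q\cdot\mathrm{opt}$. The resulting graph has $n=N^{O(1)}$ vertices and satisfies
\[
q\cdot\mathrm{opt}\le\ci(G)\le 8q\cdot\mathrm{opt}.
\]
An approximation of $\ci(G)$ within $2^{\log^{1-\varepsilon}n}$ would therefore approximate $\mathrm{opt}$ within $2^{\log^{1-\varepsilon/2}N}$ for all large $N$. This contradicts Theorem~\ref{thm:minrep}.
\end{proof}

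\section{Open Problems}
\label{sec:open}

We close with some questions that our results leave unanswered.

\begin{enumerate}
\item
What is the infimum of the numbers $\alpha$ for which a strategy with $\ci(G)^\alpha\,\mathrm{polylog}\,n$ cops can be found in polynomial time? By Theorem~\ref{thm:algorithm} it is at most $3$. Our reduction loses only a constant factor, so polynomial hardness for Min-Rep would show that it exceeds $1$.

\item
The factor two in Theorem~\ref{thm:duality} is optimal for trap-width. Does some other parameter with certificates in NP approximate $\ci$ within a smaller constant?

\item
For every fixed $H$, is there a constant-factor approximation on $H$-minor-free graphs whose running time is polynomial regardless of the cop number?

\item
The ladders in Lemma~\ref{lem:reduction} create induced cycles. Can $\ci$ be approximated within a factor $O(\log n)$ on chordal graphs?
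\end{enumerate}

\end{document}
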